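\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{The cyclic, abelian and solvable widths of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how many cyclic, abelian, nilpotent or solvable subgroups are needed to write the symmetric group $S_n$ as their product. In each case the counting bound is sharp. The least number of cyclic factors is $\log n!/\log g(n) + O(\log n) \sim \sqrt{n \log n}$, where $g$ is Landau's function, and the least number of abelian factors is $(3+o(1))\log_3 n$. This closes the gaps in Ab\'ert's bounds from 2002. The abelian result is a special case of a theorem on all classes of finite groups that are closed under subgroups and direct products and contain a group of order two. It also shows that $S_n$ is a product of $(1+o(1))\log_2 n$ Sylow $2$-subgroups.
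\end{abstract}

\section{Introduction}

This paper is about factorizations $S_n = H_1 H_2 \cdots H_k$ in which the $H_i$ are subgroups of a prescribed kind and $k$ is as small as possible. We call the least $k$ the \emph{width} of $S_n$ for that kind of subgroup. If the allowed subgroups have order at most $M$, then the width is at least $\log n!/\log M$. We show that for the usual kinds of subgroups this bound is asymptotically the truth.

In Section~\ref{sec:Cyclic} we prove that the cyclic width of $S_n$ is
\[ \frac{\log n!}{\log g(n)} + O(\log n) = (1+o(1))\sqrt{n \log n}, \]
where $g(n)$ is the largest order of an element of $S_n$. In Section~\ref{sec:Classes} we treat every class of finite groups that contains $\Z_2$ and is closed under subgroups and direct products. In particular the abelian, nilpotent and solvable widths are asymptotic to
\[ 3\log_3 n, \qquad \log_2 n \qquad \mbox{and} \qquad 3\log_{24} n, \]
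respectively.

The problem of determining these numbers goes back to Ab\'ert \cite{Ab02}. He showed that the abelian width has order $\log n$, and that the cyclic width is at most $72\, n^{1/2} (\log n)^{3/2}$. When $n$ is a power of two, the Bene\v{s} network \cite{Be65} is a factorization into $2\log_2 n - 1$ abelian subgroups (note that $3 \log_3 n \approx 1.893 \log_2 n$). Garonzi, Levy, Mar\'oti and Simion \cite{GLMS} adapted Ab\'ert's argument to write $S_n$ as a product of fewer than $4 \log_2 n$ Sylow $2$-subgroups. The conjecture of Liebeck, Nikolov and Shalev \cite{LNS10}, proved in \cite{GLPS24,Li24}, says that a nonabelian finite simple group $G$ is a product of $O(\log |G|/\log |H|)$ conjugates of any nontrivial subgroup $H$. This gives the order of magnitude of all the widths above, including the cyclic one, with an unspecified constant. As far as we know, the asymptotic value was not known for any of them.

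The proofs have two parts. First we cover a third of $S_n$ by a product of random conjugates of large subgroups (Section~\ref{sec:Third}). Random conjugates and character bounds are also used in \cite{GLPS24,Li24}. To get the right constant for subgroups of exponential order, we need a sharp estimate on their fixed vectors, which we prove in Section~\ref{sec:Fixed} by looking at a random standard tableau. Then we cover the rest of the group (Section~\ref{sec:Rest}). Multiplying two dense sets would double the number of factors, so this has to be done differently. We use concentration of measure, together with a shallow switching network that performs every permutation of small support.

\section{Definitions}

Logarithms without a base are natural, and permutations act on the left. Asymptotic notation refers to $n \to \infty$, and $n$ is always assumed to be large enough. The \emph{density} of $X \subset S_n$ is $|X|/n!$. A \emph{layer} is an elementary abelian $2$-subgroup of $S_n$, possibly trivial. We count the identity as an involution. Every permutation $\tau$ is a product of two involutions that move only points moved by $\tau$, since a rotation of a cycle is a product of two reflections.

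For a partition $\lambda$ of $n$, write $V_\lambda$ for the corresponding irreducible unitary representation of $S_n$, $\chi_\lambda$ for its character and $d_\lambda$ for its dimension. For $H \leq S_n$, the proportion of $V_\lambda$ fixed by $H$ is
\[ r_\lambda(H) = \frac{\dim V_\lambda^H}{d_\lambda} = \frac{1}{|H|} \sum_{h \in H} \frac{\chi_\lambda(h)}{d_\lambda} \in [0,1]. \]
There are at most $2^n$ partitions of $n$. Two of them have $d_\lambda = 1$, and the others have $d_\lambda \geq n-1$. For skew representations and the hook length formula we refer to \cite[Chapter I]{Ma95}.

We quote two results on characters. The first is due to M\"uller and Schlage-Puchta \cite[Theorem 1]{MSP07}; see \cite[Lemma 2.7]{EV} for the constant and \cite[Theorem 1.1]{OTT} for an improvement. For large $n$, every $\lambda$ and every $\sigma \in S_n$ with at most $f$ fixed points, where $1 \leq f \leq n$,
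\begin{equation}
\label{eq:MSP}
|\chi_\lambda(\sigma)|/d_\lambda \leq d_\lambda^{-\log(n/f)/(32 \log n)}.
\end{equation}
Since $\log(1/x) \geq 1-x$, it follows that if $\sigma$ moves $s$ points, then
\begin{equation}
\label{eq:Support}
|\chi_\lambda(\sigma)|/d_\lambda \leq d_\lambda^{-s/(32 n \log n)}.
\end{equation}
The second is a special case of a theorem of Liebeck and Shalev \cite{LS04}:
\begin{equation}
\label{eq:Zeta}
\sum_{\lambda \,:\, d_\lambda > 1} d_\lambda^{-1} = o(1).
\end{equation}

\section{How not to cover $S_n$ (counting)}

Write $w_{\cyc}(n)$ for the cyclic width of $S_n$. A product of $k$ cyclic subgroups has at most $g(n)^k$ elements, so
\begin{equation}
\label{eq:CyclicLower}
w_{\cyc}(n) \geq \log n!/\log g(n).
\end{equation}
By Landau's theorem \cite{La03}, $\log g(n) \sim \sqrt{n \log n}$. Thus the right-hand side of \eqref{eq:CyclicLower} is also asymptotic to $\sqrt{n \log n}$.

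\begin{definition}
A class $\C$ of finite groups is \emph{admissible} if it contains $\Z_2$ and is closed under isomorphisms, subgroups and direct products. Write $w_\C(n)$ for the least $k$ such that $S_n$ is a product of $k$ subgroups from $\C$, and put
\[ a(\C) = \sup \{ |L|^{1/m} \;|\; m \geq 1,\ L \leq S_m,\ L \in \C \} \in [\sqrt 2, \infty]. \]
\end{definition}

We have to ask for $\Z_2$, as subgroups of odd order lie in the alternating group. An admissible class contains all layers. With the convention $1/\infty = 0$, counting gives
\begin{equation}
\label{eq:ClassLower}
w_\C(n) \geq \frac{\log n!}{n \log a(\C)} \geq \frac{\log n - 1}{\log a(\C)}.
\end{equation}

\begin{example}
\label{ex:Constants}
An abelian subgroup of $S_m$ has order at most $3^{m/3}$ \cite{BM65}. A nilpotent one has order at most $2^{m-1}$, and a solvable one at most $24^{(m-1)/3}$ \cite{Di67}. These bounds are attained by $\Z_3$, by the iterated wreath powers of $\Z_2$ and by the iterated wreath powers of $S_4$, respectively. So $a(\C)$ is $3^{1/3}$ for abelian groups, $2$ for nilpotent groups and for $2$-groups, and $24^{1/3}$ for solvable groups.
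\end{example}

We will approach \eqref{eq:ClassLower} with direct powers of a fixed group. It matters that the order of this group is not concentrated on a few points.

\begin{definition}
A nontrivial group $L \leq S_m$ is \emph{balanced of rate $b$} if $|L| = b^m$ and for every $W \subset \{1,...,m\}$, the pointwise stabilizer $L_{(W)}$ has order at most $b^{m - |W|}$.
\end{definition}

\begin{lemma}
\label{lem:Balanced}
If $\C$ is admissible and $a' < a(\C)$, then $\C$ contains a balanced group of rate greater than $a'$.
\end{lemma}

\begin{proof}
Fix $M \geq 2$. Among the groups $L \leq S_m$ with $L \in \C$ and $m \leq M$, take one that maximizes $b = |L|^{1/m}$. The group $L_{(W)}$ is in $\C$ and acts faithfully on $m - |W|$ points, so its order is at most $b^{m-|W|}$. If $M$ is large then $b > a'$.
\end{proof}

\section{How to cover a third of $S_n$}
\label{sec:Third}

The next lemma is the Fourier argument of Diaconis and Shahshahani \cite{DS81}, averaged over conjugates.

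\begin{lemma}
\label{lem:Third}
Let $H_1, ..., H_k \leq S_n$, and suppose
\[ \sum_{\lambda \,:\, d_\lambda > 1} d_\lambda^2 \prod_{i=1}^k r_\lambda(H_i) \leq 1. \]
Then there are conjugates $H_i'$ of the $H_i$ such that $H_1' \cdots H_k'$ has density at least $1/3$.
\end{lemma}

\begin{proof}
Conjugate the $H_i$ by independent uniformly random permutations to get the $H_i'$. Let $\mu$ be the convolution of the uniform probability measures on $H_1', ..., H_k'$. Its support is $X = H_1' \cdots H_k'$. Its Fourier transform at $\lambda$ is $P_1 \cdots P_k$, where $P_i$ is the orthogonal projection of $V_\lambda$ onto the vectors fixed by $H_i'$. By Cauchy--Schwarz and Plancherel,
\[ \frac{n!}{|X|} \leq n! \sum_{x \in S_n} \mu(x)^2 = \sum_\lambda d_\lambda \operatorname{tr}(P_1 \cdots P_{k-1} P_k P_{k-1} \cdots P_1). \]
By Schur's lemma, $\E P_i$ is $r_\lambda(H_i)$ times the identity. Taking expectations over $P_k, P_{k-1}, ..., P_1$ in this order, and using $P_i^2 = P_i$, we see that the right-hand side has expectation $\sum_\lambda d_\lambda^2 \prod_i r_\lambda(H_i)$. The two one-dimensional representations contribute at most $2$ to this sum, so $n!/|X| \leq 3$ for some choice of conjugates.
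\end{proof}

\section{Fixed vectors of direct powers}
\label{sec:Fixed}

In this section $L \leq S_m$ is a fixed balanced group of rate $b$. For a skew diagram $\theta$ with $m$ boxes, let $V_\theta$ be the skew representation of $S_m$, and put $\rho(\theta) = \dim V_\theta^L/\dim V_\theta$. A box of $\theta$ is \emph{isolated} if it shares no side with another box of $\theta$.

\begin{lemma}
\label{lem:Isolated}
If $\theta$ has $w$ isolated boxes, then $\rho(\theta) \leq b^{-w}$.
\end{lemma}

\begin{proof}
The skew Schur function of $\theta$ is the product of those of its connected components. Thus $V_\theta$ is induced from a representation of $S_{m-w}$, the pointwise stabilizer of $w$ points. By the formula for induced characters, $|\chi_\theta(h)|/\dim V_\theta$ is at most the proportion of cosets of $S_{m-w}$ fixed by $h$. This proportion is the probability that $h$ fixes a uniformly random $w$-element set $W$ pointwise. Averaging over $h \in L$ gives $\rho(\theta) \leq \E_W |L_{(W)}|/|L| \leq b^{-w}$.
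\end{proof}

Let $t = \lfloor n/m \rfloor$, and cut $\{1,...,tm\}$ into $t$ \emph{blocks} of $m$ consecutive integers. We view $L^t$ as a subgroup of $S_n$, with one copy of $L$ acting on each block. In the following proof we compare $d_\lambda$ with a multinomial coefficient, in the spirit of the virtual degree of Larsen and Shalev \cite{LaSh08}.

\begin{lemma}
\label{lem:Power}
Let $k = \lceil \log n/\log b \rceil$. Then $d_\lambda^2 \, r_\lambda(L^t)^k \leq n^{o(n)}$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Let $T$ be a uniformly random standard tableau of shape $\lambda$, and let $\theta_i$ be the skew diagram occupied by the entries of the $i$th block. The restriction of $V_\lambda$ to $S_m^t \times S_{n - tm}$ is the direct sum, over the possible sequences $(\theta_1,...,\theta_t)$, of the representations $V_{\theta_1} \otimes \cdots \otimes V_{\theta_t} \otimes V_{\theta'}$, where $\theta'$ is the rest of $\lambda$. The dimension of a summand is the number of tableaux that give its sequence. Hence
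\begin{equation}
\label{eq:Tableau}
r_\lambda(L^t) = \E \prod_{i=1}^t \rho(\theta_i).
\end{equation}
We show that the $\theta_i$ are very likely to have many isolated boxes.

Say that the box $(i,j)$ has \emph{level} $\min(i,j)$. Let $n_i$ be the number of boxes of $\lambda$ of level $i$, which is the hook length of $(i,i)$, and let $p_i = n_i/n$. At most $\sqrt n$ levels occur. The $n_i$ decrease, so $p_i \leq 1/i$. A box of level $i$ has hook length at most $n_i$, so the hook length formula and $n! \geq (n/e)^n$ give
\[ d_\lambda \geq \frac{n!}{\prod_i n_i^{n_i}} \geq e^{-n} \prod_i p_i^{-n_i}. \]
The \emph{word} of $T$ is the list of the levels of the entries $1,...,n$. A tableau is determined by its word and the set of entries below the diagonal, so at most $2^n$ tableaux have the same word. Therefore $T$ has any given word with probability at most $(2e)^n \prod_i p_i^{n_i}$. In other words, any event about the word of $T$ is at most $(2e)^n$ times as likely as it is for $n$ independent letters with distribution $(p_i)_i$.

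Let $K = \lceil \log n \rceil$ and $\eta = (\log K)^{-1/2}$. An entry is \emph{deep} if its level exceeds $K$. The number $\ell$ of deep entries depends only on $\lambda$. A block is \emph{bad} if it contains a deep entry and another entry whose levels differ by at most one. For independent letters, the blocks are bad independently, each with probability at most $3m^2/K$, since $p_i \leq 1/K$ for $i \geq K$. So the probability that $T$ has at least $\eta n$ bad blocks is at most
\[ (2e)^n \cdot 2^n \cdot (3m^2/K)^{\eta n} = \exp\left(O(n) - n \sqrt{\log K}\right) \leq b^{-n}. \]

Suppose that $T$ has fewer than $\eta n$ bad blocks. Then at least $\ell - m\eta n - m$ deep entries lie in blocks that are not bad. Boxes that share a side have levels differing by at most one, so each of these entries is in an isolated box of its $\theta_i$. By \eqref{eq:Tableau}, Lemma~\ref{lem:Isolated} and $\ell \leq n$,
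\[ r_\lambda(L^t) \leq b^{-\ell + m \eta n + m} + b^{-n} \leq b^{-\ell + o(n)}. \]
Since $r_\lambda(L^t) \leq 1$ and $k \geq \log n/\log b$, we get $r_\lambda(L^t)^k \leq n^{-\ell + o(n)}$.

Finally, we bound $d_\lambda$ from above. A word is determined by the set of deep entries, their levels, and the levels of the other entries. So
\[ d_\lambda \leq 2^n \cdot 2^n \cdot (\sqrt n)^{\ell} \cdot K^n, \]
and $d_\lambda^2 \leq n^{\ell + o(n)}$. None of the error terms depend on $\lambda$.
\end{proof}

\section{How to cover the rest}
\label{sec:Rest}

We start with a standard doubling argument, see \cite{BE82}.

\begin{lemma}
\label{lem:Squaring}
Suppose the complement of $X \subset S_n$ has density at most $e^{-\delta}$, and $2^j \delta > \log n!$. Then $XP = S_n$ for some product $P$ of $j$ cyclic subgroups, and also for some product $P$ of $2j$ layers.
\end{lemma}

\begin{proof}
Let $Y$ be the complement of $X$, and $y$ its density. The complement of $X\{1,h\}$ is $Y \cap Yh$, whose average density over $h \in S_n$ is $y^2$. Choose $h$ with density at most this, and repeat. After $j$ steps the complement has density less than $1/n!$, so it is empty. The set $\{1,h\}$ is contained in a cyclic group, and also in a product of two groups of order at most two.
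\end{proof}

For a set of density $1/3$ this uses about $\log_2 n$ steps. That is negligible for the cyclic width, but not for the others. In the rest of this section we reduce the cost to $O(\sqrt{\log n})$ layers.

Let $q$ be the power of two with $e^{\sqrt{\log n}} \leq q < 2e^{\sqrt{\log n}}$, and call a set of points \emph{small} if it has at most $n/q^4$ elements. If $Q$ is an elementary abelian $2$-group, a \emph{shear} of $Q^j$ in coordinate $i$ is a map that adds to coordinate $i$ a function of the other coordinates. The shears in a fixed coordinate form an elementary abelian $2$-group. So they form a layer whenever $Q^j$ is identified with a subset of $\{1,...,n\}$, the other points being fixed. Shears are also the basic tool in \cite{Ab02,AK02}.

\begin{lemma}
\label{lem:Routing}
Let $Q$ be an elementary abelian $2$-group, and let $W = \{0\} \times Q^D \subset Q^{D+1}$ with $D \geq 1$. There is a product of $3(2D-1)$ groups of shears of $Q^{D+1}$ that contains an extension of every permutation of $W$.
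\end{lemma}

\begin{proof}
Every permutation $\pi$ of $Q^D$ is a composition of $2D-1$ permutations that change only the coordinates $1, 2, ..., D, ..., 2, 1$, respectively \cite{Be65}. To recall the proof, take the bipartite multigraph with an edge from $(z_2,...,z_D)$ to $(\pi(z)_2,...,\pi(z)_D)$ for each $z \in Q^D$. It is $|Q|$-regular, so by K\H{o}nig's theorem it has a proper edge coloring by $Q$. Replace $z_1$ by the color of $z$, use induction within each color, and then correct the first coordinate.

It remains to perform on $W$ a permutation $\phi$ that changes only coordinate $i$. We use coordinate $0$ as scratch space and clean it afterwards, as is usual in reversible computation. Let $\Delta(z) = \phi(z)_i - z_i$. Then the steps
\[ (0, z) \mapsto (\Delta(z), z) \mapsto (\Delta(z), \phi(z)) \mapsto (0, \phi(z)) \]
are restrictions of shears in the coordinates $0$, $i$ and $0$. For the last step, note that $\Delta(z)$ is a function of $\phi(z)$.
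\end{proof}

\begin{lemma}
\label{lem:Packing}
Let $\Omega, W \subset \{1,...,n\}$ be disjoint. Suppose that $|\Omega|$ is a power of $4$ with $n/8 < |\Omega| \leq n/2$, and that $|W| \geq n/(2q^2)$. Then there is a product $P$ of $O(\log \log n)$ layers such that every small subset of $\Omega$ is mapped into $W$ by some element of $P$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $F^2$, where $F$ is an elementary abelian $2$-group, and let $U \leq F$ have order $q^3$. Call the sets $\{x\} \times (y + U)$ \emph{cells}, and choose a base point in each cell. The number of cells is $N = |\Omega|/q^3$, so $n/(8q^3) < N \leq n/(2q^3)$. Let $R = \lceil \log_2 \log_2 n \rceil$. Since $R \leq q$, we can choose disjoint sets $W_1,...,W_R \subset W$ of size $N$.

Apply three independent uniformly random shears of $F^2$, in the first, second and first coordinate, and follow two distinct points. A random shear in the first coordinate leaves two distinct points with equal first coordinates with probability at most $1/|F|$. If the first coordinates differ after the first shear, then the second shear puts the second coordinates in the same coset of $U$ with probability $q^3/|F|$. To end in the same cell, the points must also have equal first coordinates after the third shear. So they end in the same cell with probability at most
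\[ \frac{1 + q^3}{|F|} \cdot \frac{1}{|F|} \leq \frac{2}{N}. \]

Now put tokens on a small subset of $\Omega$. We move them in $R$ rounds of five layers each. Suppose that $s$ tokens are in $\Omega$ at the start of round $j$, and the others are in $W_1 \cup \cdots \cup W_{j-1}$. By the previous paragraph, we can choose three shears after which at most $s^2/N$ unordered pairs of tokens share a cell. The fourth layer is the group $U^N$, which translates each cell independently. We use it to bring a token to the base point of each occupied cell. The fifth layer is generated by a fixed involution that exchanges the base points with $W_j$ and moves nothing else, and we apply this involution.

A cell with $c \geq 1$ tokens keeps $c - 1 \leq \binom{c}{2}$ of them, so at most $s^2/N$ tokens remain in $\Omega$. Thus each round replaces $s/N$ by at most its square. Initially $s/N \leq 8/q \leq 1/2$. After $R$ rounds we have $s/N \leq 1/n$, so $s = 0$. The layers used do not depend on the initial set.
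\end{proof}

\begin{lemma}
\label{lem:Small}
There is a product of $O(\sqrt{\log n})$ layers that contains every permutation with small support.
\end{lemma}

\begin{proof}
It is enough to consider involutions with small support. Split $\{1,...,n\}$ into $17$ parts of size at most $n/16$. Enlarge the union of each two parts to a set $\Omega$ whose size is the power of $4$ in $(n/8, n/2]$. Every transposition is supported in one of these $136$ sets. By grouping its transpositions, an involution with small support is a product of $136$ such involutions, one supported in each of the sets. So it is enough to consider involutions $\tau$ whose support is a small subset of one fixed $\Omega$.

Let $Q$ be an elementary abelian group of order $q$, and choose $D$ with $q^{D+1} \leq n/2 < q^{D+2}$. Then $D \leq \sqrt{\log n}$. Identify $Q^{D+1}$ with a set of points outside $\Omega$, and let $W = \{0\} \times Q^D$, so $|W| > n/(2q^2)$. By applying first Lemma~\ref{lem:Packing} and then Lemma~\ref{lem:Routing}, we get a product $P$ of $O(\sqrt{\log n})$ layers that contains an extension of every injection from a small subset of $\Omega$ into $W$.

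Split $W$ into pairs, and let $B$ be the layer generated by the corresponding transpositions. Choose $\pi \in P$ that maps each $2$-cycle of $\tau$ onto one of these pairs. Then $\pi \tau \pi^{-1} \in B$, whatever $\pi$ does to the other points. So $\tau \in P^{-1} B P$, which is a product of $O(\sqrt{\log n})$ layers not depending on $\tau$.
\end{proof}

\begin{lemma}
\label{lem:Completion}
If $X \subset S_n$ has density at least $1/3$, then $XP = S_n$ for some product $P$ of $O(\sqrt{\log n})$ layers.
\end{lemma}

\begin{proof}
We use Maurey's concentration argument \cite{Mau79}. For uniformly random $\sigma \in S_n$, let $Z$ be the least number of points on which $\sigma$ differs from an element of $X$. Multiplying $\sigma$ by a transposition changes $Z$ by at most $2$. So the martingale obtained by revealing $\sigma(1), ..., \sigma(n)$ has increments at most $2$, and by Azuma's inequality each of the events $Z \geq \E Z + u$ and $Z \leq \E Z - u$ has probability at most $e^{-u^2/(8n)}$. Since $Z = 0$ with probability at least $1/3$, we have $\E Z \leq 3 \sqrt n \leq n/(2q^4)$. Therefore $Z > n/q^4$ with probability at most $e^{-\delta}$, where $\delta = n/(32 q^8)$.

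Let $P_0$ be the product from Lemma~\ref{lem:Small}. If $Z \leq n/q^4$, then $x^{-1}\sigma$ has small support for some $x \in X$, and $\sigma \in XP_0$. So the complement of $XP_0$ has density at most $e^{-\delta}$. Lemma~\ref{lem:Squaring} applies to $XP_0$ once $2^j > 32 q^8 \log n$, and this holds for some $j = O(\sqrt{\log n})$.
\end{proof}

\section{Covering $S_n$ by cyclic subgroups}
\label{sec:Cyclic}

\begin{theorem}
\label{thm:Cyclic}
The cyclic width of $S_n$ satisfies
\[ 0 \leq w_{\cyc}(n) - \frac{\log n!}{\log g(n)} \leq \log_2 (n \log n) + O(1). \]
\end{theorem}

In particular, $w_{\cyc}(n) \sim \sqrt{n \log n}$.

\begin{proof}
The lower bound is \eqref{eq:CyclicLower}. For the upper bound, let $\gamma = \log g(n)$ and $k = \lceil \log n!/\gamma \rceil + 50000$, so that $k \sim \gamma \sim \sqrt{n \log n}$. We find a cyclic group $H$ with
\begin{equation}
\label{eq:Goal}
\sum_{\lambda \,:\, d_\lambda > 1} d_\lambda^2 \, r_\lambda(H)^k = o(1).
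\end{equation}
Lemma~\ref{lem:Third} then covers a third of $S_n$ with $k$ cyclic subgroups, and Lemma~\ref{lem:Squaring} with $\delta = \log(3/2)$ covers the rest with $\lceil \log_2(3n \log n) \rceil$ more.

Write $g(n) = q_1 \cdots q_t$, where the $q_i > 1$ are powers of distinct primes. Each $q_i$ divides a cycle length of an element of order $g(n)$, and a product of integers greater than one is at least their sum, so $\sum_i q_i \leq n$. Let $H$ be generated by a permutation whose nontrivial cycles have lengths $q_1,...,q_t$. A uniformly random element of $H$ acts on these cycles independently. It is trivial on the $i$th one with probability $1/q_i$, and otherwise moves all $q_i$ of its points. Fix $\lambda$ with $d_\lambda > 1$, and let $\beta = \log d_\lambda/(32 n \log n)$. By \eqref{eq:Support},
\begin{equation}
\label{eq:Product}
r_\lambda(H) \leq \prod_{i=1}^t \frac{1 + (q_i - 1)e^{-\beta q_i}}{q_i}.
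\end{equation}

Suppose first that $\beta \leq n^{-1/4}$. The $i$th factor in \eqref{eq:Product} is at most
\[ \frac{1 + e^{-\beta q_i}}{2} \leq e^{-\min(\beta q_i, 1)/4} \leq e^{-\beta \min(q_i, n^{1/4})/4}. \]
The $q_i$ are distinct and there are $t \geq \gamma/\log n$ of them, so
\[ \sum_i \min(q_i, n^{1/4}) \geq (t - n^{1/4})\, n^{1/4} \geq n^{2/3}. \]
As $k \geq \sqrt n$, we get $r_\lambda(H)^k \leq \exp(-\beta n^{7/6}/4) \leq d_\lambda^{-3}$. By \eqref{eq:Zeta}, these $\lambda$ contribute $o(1)$ to \eqref{eq:Goal}.

For the other $\lambda$ we use a second consequence of \eqref{eq:Product}. Since
\[ \sum_{j \geq 1} j e^{-\beta j} = \frac{1}{4 \sinh^2(\beta/2)} \leq \beta^{-2} \]
and the $q_i$ are distinct, we have $r_\lambda(H) \leq \exp(\beta^{-2} - \gamma)$. Thus
\begin{equation}
\label{eq:Large}
r_\lambda(H)^k \leq \frac{1}{n!} \exp(k \beta^{-2} - 50000 \gamma).
\end{equation}
If $\beta > n^{-1/4}$ and $d_\lambda^2 \leq \sqrt{n!}$, then $k \beta^{-2} = O(n \sqrt{\log n})$, so $d_\lambda^2 r_\lambda(H)^k \leq (n!)^{-1/3}$. There are at most $2^n$ such $\lambda$, so they contribute $o(1)$. If $d_\lambda^2 > \sqrt{n!}$, then $\beta \geq 1/200$. Since $\sum_\lambda d_\lambda^2 = n!$, by \eqref{eq:Large} these $\lambda$ contribute at most $\exp(40000k - 50000\gamma) = o(1)$. This proves \eqref{eq:Goal}.
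\end{proof}

\section{Covering $S_n$ by abelian and other subgroups}
\label{sec:Classes}

\begin{theorem}
\label{thm:Classes}
For every admissible class $\C$,
\[ \lim_{n \to \infty} \frac{w_\C(n)}{\log n} = \frac{1}{\log a(\C)}. \]
\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:ClassLower}. For the upper bound, fix a balanced group $L \leq S_m$ in $\C$, of rate $b$. Let $H = L^{\lfloor n/m \rfloor} \in \C$ and $k = \lceil \log n/\log b \rceil$. By Lemma~\ref{lem:Power}, $d_\lambda^2 r_\lambda(H)^k \leq n^{o(n)}$. We get rid of the error term with a few conjugates of a second group.

Fix a power of two $v \geq 2^{256}$. Take $\lfloor n/v \rfloor$ disjoint sets of $v$ points, let an elementary abelian group of order $v$ act regularly on each, and let the layer $A$ be the direct product of these groups. A uniformly random element of $A$ is trivial on each set independently with probability $1/v$, and otherwise fixes no point of that set. By Hoeffding's inequality there is $c = c(v) > 0$ such that, with probability at least $1 - e^{-cn}$, it has at most $2n/v + v \leq n/\sqrt v$ fixed points. By \eqref{eq:MSP},
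\[ r_\lambda(A) \leq 2x, \qquad \mbox{where } x = \max\left(d_\lambda^{-\log v/(64 \log n)},\, e^{-cn}\right). \]
If $d_\lambda > 1$, then $d_\lambda \geq \sqrt n$. So $x \leq 1/4$ by the choice of $v$, and $r_\lambda(A) \leq \sqrt x$. With $k' = \lceil 384 \log n/\log v \rceil$ this gives
\[ r_\lambda(A)^{k'} \leq d_\lambda^{-3} + n^{-c'n} \]
for a constant $c' = c'(v) > 0$. We multiply the first term by $d_\lambda^2 r_\lambda(H)^k \leq d_\lambda^2$ and the second by $d_\lambda^2 r_\lambda(H)^k \leq n^{o(n)}$, and use \eqref{eq:Zeta}:
\[ \sum_{\lambda \,:\, d_\lambda > 1} d_\lambda^2 \, r_\lambda(H)^k \, r_\lambda(A)^{k'} \leq \sum_{\lambda \,:\, d_\lambda > 1} d_\lambda^{-1} + 2^n n^{o(n) - c'n} = o(1). \]

By Lemma~\ref{lem:Third}, some product of $k$ conjugates of $H$ and $k'$ conjugates of $A$ has density at least $1/3$. By Lemma~\ref{lem:Completion}, $w_\C(n) \leq k + k' + O(\sqrt{\log n})$. Hence
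\[ \limsup_{n \to \infty} \frac{w_\C(n)}{\log n} \leq \frac{1}{\log b} + \frac{384}{\log v}. \]
Now let $v \to \infty$, and let $b \to a(\C)$ using Lemma~\ref{lem:Balanced}.
\end{proof}

\begin{corollary}
The least number of subgroups whose product is $S_n$ is asymptotic to $3 \log_3 n$ for abelian subgroups, to $\log_2 n$ for nilpotent subgroups and for Sylow $2$-subgroups, and to $3 \log_{24} n$ for solvable subgroups.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:Classes} with Example~\ref{ex:Constants}. For Sylow subgroups, apply the theorem to the class of $2$-groups, and enlarge each factor to a Sylow $2$-subgroup.
\end{proof}

\section{Questions and future work}

We do not know whether the error term in Theorem~\ref{thm:Cyclic} can be replaced by $O(1)$. The proof covers a third of $S_n$ with a bounded number of factors beyond the counting bound, and the logarithm comes entirely from Lemma~\ref{lem:Squaring}. Similarly, we do not know whether the abelian width is $3 \log_3 n + O(1)$.

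Our factorizations are not explicit. The Bene\v{s} network comes with an efficient algorithm that decomposes a given permutation, while Lemma~\ref{lem:Third} gives no such algorithm. Is there an explicit product of $(3+o(1))\log_3 n$ abelian subgroups in which every permutation can be decomposed in polynomial time?

Finally, Theorem~\ref{thm:Classes} says nothing about classes of groups of odd order, where the natural target is the alternating group. For example, is $A_n$ a product of $(p-1+o(1))\log_p n$ Sylow $p$-subgroups for every odd prime $p$? Lemma~\ref{lem:Power} applies to such classes unchanged, but Section~\ref{sec:Rest} relies on involutions.

\end{document}
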